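\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\p}{\mathbf{p}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\md}{\,|\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A full coupling of the higher spin six vertex model with $q$-TASEP\lowercase{s}]{A Full Coupling of the Stochastic Higher Spin Six Vertex Model with $q$-TASEP\lowercase{s}}
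\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orr and Petrov coupled the stochastic higher spin six vertex model having the step Bernoulli boundary condition with a mixed geometric/Bernoulli $q$-TASEP along one fixed time-like path. They asked for a coupling in the whole quadrant, and for an analogue under the step boundary condition. We obtain both. We construct a random field of particle configurations $\vec x(N,T)$ which is a mixed $q$-TASEP along every time-like path, and whose diagonal $x_N(N,T)+N$ is the entire step Bernoulli height function. Under the step boundary condition the height function is the position of one additional particle of infinite rate. It lags behind $x_N(N,T)+N$ by an explicit $q$-geometric amount, which in the homogeneous model almost surely vanishes at all but finitely many points of the quadrant. The construction allows inhomogeneous parameters and arbitrary initial configurations. It also extends to the $q$-Hahn TASEP and, in a part of the parameter range, to the stochastic six vertex model.
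\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Vertex models and $q$-TASEPs}

The stochastic higher spin six vertex model \cite{CP16}, \cite{BP18} and the discrete time $q$-TASEPs \cite{BC15} are integrable systems in the Kardar--Parisi--Zhang universality class. The $q$-TASEPs arise from the vertex model by degenerating its parameters. Orr and Petrov \cite{OP17} found a relation in the opposite direction: the height function of the nondegenerate model can be read off a $q$-TASEP which uses two kinds of moves, geometric and Bernoulli.

Their coupling has two restrictions. It works along one up-right (\emph{time-like}) path in the quadrant, with a separate $q$-TASEP for each path. It also requires the step Bernoulli boundary condition, which is a limiting case of the step boundary condition. Removing these restrictions is posed as a problem in Remarks 5.12 and 5.15 and in Section 5.4.2 of \cite{OP17}. The purpose of this paper is to remove both.

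\subsection{Coupling in the whole quadrant}\label{sub:intro_coupling}

We first describe the homogeneous setting. Fix $q\in(0,1)$ once and for all, and take $0<\al<1$, $\be>0$, and $0\le\nu<1$. Put $\nu_1=\nu$ and $\nu_N=\al$ for $N\ge2$.

The vertex model is a random ensemble of up-right paths in $\Z_{\ge1}^2$ with at most one path on each horizontal edge. One path enters each row from the left, and none enter from below. Suppose that $g$ paths come from below to a vertex in column $N$. Then a path leaves this vertex to the right with probability
\[
\frac{\be(1-q^g)}{1+\be}\qquad\text{or}\qquad\frac{\be+\nu_Nq^g}{1+\be},
\]
according as the edge to the left of the vertex is empty or occupied. The height function $\h(N+1,T)$ counts the paths which leave column $N$ to the right in rows $1,\ldots,T$. For $\nu=\al$ this is the homogeneous model with the \emph{step} boundary condition. For $\nu=0$ the first column emits independent Bernoulli arrows, which is the \emph{step Bernoulli} boundary condition.

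The $q$-TASEPs act on configurations $\vec x=(x_1>x_2>\ldots)$ in $\Z$. Let $g_m=x_{m-1}-x_m-1$, with $g_1=\infty$. In a \emph{geometric move} with parameter $\al$, the particles jump to the right independently, and the jump of $x_m$ has the law $\p_{g_m,\al}$, where
\begin{equation}\label{p_def}
\p_{g,\al}(j):=\al^j(\al;q)_{g-j}\frac{(q;q)_g}{(q;q)_j(q;q)_{g-j}},\quad 0\le j\le g;
\qquad
\p_{\infty,\al}(j):=\frac{\al^j(\al;q)_\infty}{(q;q)_j}.
\end{equation}
Here $(z;q)_n=\prod_{i=0}^{n-1}(1-zq^i)$. In a \emph{Bernoulli move} the particles are updated in the order $x_1,x_2,\ldots$. The particle $x_m$ jumps by one with probability $\be/(1+\be)$ if $x_{m-1}$ has just jumped, and with probability $\be(1-q^{g_m})/(1+\be)$ otherwise.

An up-right path in $\Z_{\ge0}^2$ starting at the origin defines a \emph{mixed $q$-TASEP}. An increment $N-1\to N$ stands for a geometric move with parameter $\nu_N$, and an increment $T-1\to T$ stands for a Bernoulli move. Our \textbf{first main result} is the following.

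\begin{theorem}\label{thm:intro}
The height function $\{\h(N+1,T)\}_{N,T\ge0}$ and a family of particle configurations $\{\vec x(N,T)\}_{N,T\ge0}$ can be defined on one probability space so that:
\begin{enumerate}
\item Along every up-right path starting at the origin, $\vec x(N,T)$ is the mixed $q$-TASEP started from the step configuration $x_m(0,0)=-m$.
\item For all $N\ge1$ and $T\ge0$,
\[
x_N(N,T)+N=\h(N+1,T)+D(N,T),
\]
where, given $\h(\cdot,T)$, the variable $D(N,T)\ge0$ has the law $\p_{\infty,\theta}$ with $\theta=\nu\al^{N-1}q^{T-\h(N+1,T)}$.
\item If $\nu=0$, then almost surely $x_N(N,T)+N=\h(N+1,T)$ for all $N\ge1$, $T\ge0$. If $\nu>0$, then almost surely this equality fails at only finitely many points, and the probability that it fails somewhere in $\{N+T\ge n\}$ is exponentially small in $n$.
\end{enumerate}
\end{theorem}

Restricting the case $\nu=0$ to a single path gives \cite[Theorem 1.1]{OP17}. In Theorem \ref{thm:intro} all paths through $(N,T)$ share the same configuration $\vec x(N,T)$, and the diagonal reproduces the joint law of all values of $\h$.

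For $\nu>0$ the term $D$ cannot be removed, because $x_N(N,T)$ is unbounded while $\h(N+1,T)\le T$. Since $D\ge0$, our coupling minimizes $\EE|x_N(N,T)+N-\h(N+1,T)|$ at all points at once. By the last claim, multi-point and multi-time limit theorems at points going to infinity transfer in both directions between the step model and the diagonal of the field.

\subsection{The step boundary condition and a particle of infinite rate}

Orr and Petrov expected that an exact coupling for the step boundary condition would need modified $q$-TASEP moves. Our \textbf{second main result} provides them. Between the $N$th and the $(N+1)$st particles we insert a \emph{marker}. In Bernoulli moves it acts as a $q$-TASEP particle of infinite rate, and each geometric move sends it one particle back. Erasing the marker recovers the usual $q$-TASEP. We show that the marked system forms a two-parameter Markov field, and that the position of the marker is exactly $\h(N+1,T)$ in the whole quadrant.

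Both results are contained in Theorem \ref{thm:main} and Corollary \ref{cor:step}. These allow three sequences of inhomogeneity parameters, in the whole range in which the $q$-TASEP moves are defined, and Theorem \ref{thm:main} allows any initial configuration. The further diagonals $x_{N+k}(N,T)$, $k\ge1$, of the same field are also entire vertex models.

\subsection{Method and earlier work}

We lift the geometric move from configurations to whole trajectories of the Bernoulli $q$-TASEP. The configurations before and after a geometric move interlace, and we let the interlaced array evolve as a single higher spin vertex model. Each of its two rows then turns out to be a Bernoulli $q$-TASEP, while each particle of the new row follows a particle of the old row according to the nondegenerate vertex weights.

The ingredients have a history. Lemmas \ref{lem:merge} and \ref{lem:split} are forms of fusion \cite{KRS81}, \cite{CP16}, and the latter refines the computation in \cite[Proposition 5.10]{OP17}. Lemma \ref{lem:exchange} is an identity of Yang--Baxter type. We pass from intertwining relations to couplings as in Rogers--Pitman \cite{RP81} and Diaconis--Fill \cite{DF90}. The closest construction known to us is that of Petrov and Saenz \cite{PS24}. They couple trajectories of systems which differ by a permutation of parameters, by resampling one trajectory between its neighbors; see also \cite{Pet21}. The shift of column parameters in our field resembles the diagonal parameters of Korotkikh \cite{Kor22}.

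The coupling of \cite{OP17} was applied at $q=0$ in \cite{KPS19}, and a part of its argument was extended to $q$-negative binomial boundary conditions in \cite{IMS20}. The Yang--Baxter fields of \cite{BufP19}, \cite{BMP21}, \cite{MP22} also have entire vertex models as marginals. Those are fields of partitions whose laws are described along down-right paths through spin Hall--Littlewood and spin $q$-Whittaker functions, whereas the problem here concerns $q$-TASEP dynamics along up-right paths. Finally, the one-point identity in distribution implied by the second claim of Theorem \ref{thm:intro} is a probabilistic form of \cite[Theorem 4.11]{OP17}; see Remark \ref{rmk:moments}. Our proofs do not rely on these results.

\subsection{Outline}

Section \ref{sec:models} defines the inhomogeneous models and the marked $q$-TASEP. Section \ref{sec:local} proves three identities for a single time step. In Section \ref{sec:coupling} we construct the field and prove the main results. Section \ref{sec:extensions} treats other boundary conditions, the $q$-Hahn TASEP, and the stochastic six vertex model.

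\section{Vertex model and $q$-TASEPs}\label{sec:models}

In this section we describe all our systems in terms of particles following one another. The parameters are
\begin{equation}\label{parameters}
a_m>0,\qquad c_N\ge0,\qquad \be_T>0,\qquad a_mc_N<1\qquad(m,N,T\ge1).
\end{equation}
The last condition is also imposed in \cite{OP17}; it makes the geometric moves well defined. We write $r_m:=1/a_m$ and $\nu_N:=a_Nc_N$.

\subsection{Vertex weights}

Consider a particle at distance $g\in\Z_{\ge0}\cup\{\infty\}$ behind another particle, its leader. Suppose that the leader moves by $e\in\{0,1\}$. We say that the particle \emph{follows the leader by the rule $[r,s]$} if its own increment $f\in\{0,1\}$ has the law $\LL_{r,s}(f\md e,g)$, where
\begin{equation}\label{L_def}
\begin{aligned}
\LL_{r,s}(0\md0,g)&=\frac{r+\be q^g}{r+\be},&\qquad
\LL_{r,s}(1\md0,g)&=\frac{\be(1-q^g)}{r+\be},\\
\LL_{r,s}(0\md1,g)&=\frac{r-sq^g}{r+\be},&
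\LL_{r,s}(1\md1,g)&=\frac{\be+sq^g}{r+\be}.
\end{aligned}
\end{equation}
Here $\be=\be_T$ for the time step $T-1\to T$, and $q^\infty=0$. For $r\ge s\ge0$ these are probabilities, and the follower never overtakes the leader. For $r=1/a$ and $s=c$ they are the higher spin vertex weights, denoted by $\LL_{-\be,a,ac}(g,e;g+e-f,f)$ in \cite{OP17}. The rule $[0,0]$ is the limit of $[1/a,0]$ as $a\to\infty$: the follower jumps surely if the leader does, and with probability $1-q^g$ otherwise.

A \emph{trajectory} with horizon $\M$ is an integer sequence $X=(X(0),\ldots,X(\M))$ with increments $\Delta X(T):=X(T)-X(T-1)\in\{0,1\}$. We also allow a leader $X\equiv+\infty$, whose increments play no role. Put
\[
\FF_{r,s}(X;Y):=\prod_{T=1}^{\M}\LL_{r,s}\bigl(\Delta Y(T)\md\Delta X(T),\,X(T-1)-Y(T-1)\bigr)
\]
if $X\ge Y$ at all times, and $\FF_{r,s}(X;Y):=0$ otherwise. For fixed $X$ and $Y(0)\le X(0)$, this is the law of the follower's trajectory $Y$.

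\begin{definition}\label{def:vertex}
A random array $U_N(T)$, $N,T\ge0$, is a \emph{vertex model with columns $[r_N,s_N]$} if the following holds. Given the left boundary $U_0(\cdot)$ and the bottom boundary $(U_N(0))_{N\ge0}$, the trajectories $U_1,\ldots,U_n$ have the law $\prod_{N=1}^n\FF_{r_N,s_N}(U_{N-1};U_N)$, for every $n$ and every horizon.
\end{definition}

In the language of paths, $U_{N-1}(T-1)-U_N(T-1)$ paths enter the vertex $(N,T)$ from below, and $\Delta U_{N-1}(T)$ paths enter it from the left. The inhomogeneous stochastic higher spin six vertex model with the step boundary condition \cite{BP18} has columns $[r_N,c_N]$ and boundaries $U_0(T)=T$, $U_N(0)=0$. Its height function is $\h(N+1,T)=U_N(T)$. The step Bernoulli boundary condition is the case $c_1=0$.

\subsection{Discrete time $q$-TASEPs}

We use the coordinates $\la_m:=x_m+m$. A configuration is then an integer sequence $\la_1\ge\la_2\ge\ldots$, and we put $\la_0:=+\infty$. The step configuration is $\la_m\equiv0$.

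\begin{definition}[\cite{BC15}]\label{def:moves}
In a \emph{Bernoulli move}, each $\la_m$ in turn follows $\la_{m-1}$ by the rule $[r_m,0]$. In the \emph{$N$th geometric move}, the $\la_m$ independently increase by amounts with laws $\p_{\la_{m-1}-\la_m,\,a_mc_N}$.
\end{definition}

We need two properties of the distributions \eqref{p_def}. First,
\[
\p_{g+1,\al}(j)=(1-\al q^{g-j})\,\p_{g,\al}(j)+\al q^{g-j+1}\,\p_{g,\al}(j-1).
\]
So $\p_{g,\al}$ is the law of the number of successes in $g$ trials, where a trial preceded by $n$ failures succeeds with probability $\al q^n$. Splitting $g+d$ trials into two groups, we get
\begin{equation}\label{p_convolution}
\sum_{j}\p_{g,\al}(j)\,\p_{d,\al q^{g-j}}(k-j)=\p_{g+d,\al}(k),
\end{equation}
also in the limit $d=\infty$. Second, for $\theta,\mu\in[0,1)$,
\begin{equation}\label{p_thinning}
\p_{\infty,\theta}(j+n)\,\p_{j+n,\mu}(j)=\p_{\infty,\theta\mu}(j)\cdot
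\frac{\theta^n(\mu;q)_n}{(q;q)_n}\frac{(\theta;q)_\infty}{(\theta\mu;q)_\infty}.
\end{equation}
By the $q$-binomial theorem, the factor after the dot is a probability distribution in $n\ge0$. It is called $q$-negative binomial.

\subsection{Marked $q$-TASEP}

A \emph{marked configuration of level $N\ge0$} is a pair $\xi=(\la;w)$, where $\la$ is a configuration and $w$ is an integer with $\la_N\ge w\ge\la_{N+1}$.

\begin{definition}\label{def:marked}
The \emph{marked Bernoulli move} at level $N$ updates $\la_1,\ldots,\la_N,w,\la_{N+1},\ldots$ in this order. The marker $w$ follows $\la_N$ by the rule $[0,0]$, and each $\la_m$ follows its predecessor in the list by the rule $[r_m,0]$.

The \emph{marked geometric move} takes $(\la;w)$ of level $N-1$ to $(\la';w')$ of level $N$. The particles $\la_m$, $m\ne N$, jump as in the $N$th geometric move. Independently of them, we sample first $w'$ and then $\la_N'$ from
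\begin{equation}\label{marked_geometric}
w'-\la_N\sim\p_{w-\la_N,\,\nu_N},\qquad
\la_N'-w'\sim\p_{\la_{N-1}-w,\,\nu_Nq^{w-w'}}.
\end{equation}
\end{definition}

The result has level $N$ because $\la'_{N-1}\ge\la_{N-1}\ge\la_N'\ge w'\ge\la_N\ge\la'_{N+1}$. Note that at level $0$ the marker jumps at every Bernoulli move.

\section{Local identities}\label{sec:local}

Here we consider a single time step, with $\be$ fixed. The main results use Lemmas \ref{lem:merge} and \ref{lem:split} with $t=0$ only. General $t$ is needed in Section \ref{sub:hahn}.

\subsection{Merging two columns}

\begin{lemma}\label{lem:merge}
Suppose that $y$ follows $x$ by the rule $[s,t]$, and $z$ follows $y$ by the rule $[r,s]$. Then, whatever the position of $y$, the particle $z$ follows $x$ by the rule $[r,t]$:
\[
\sum_{f}\LL_{s,t}(f\md e,j)\,\LL_{r,s}(f'\md f,g)=\LL_{r,t}(f'\md e,g+j).
\]
\end{lemma}

\begin{proof}
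Let $\psi_r(f):=\be-(\be+r)f$. By \eqref{L_def}, the rule $[r,s]$ is characterized by
\[
\sum_f\LL_{r,s}(f\md e,g)\,\psi_r(f)=q^g\psi_s(e).
\]
Applying this twice, we see that the expectation of $\psi_r(f')$ is $q^{g+j}\psi_t(e)$.
\end{proof}

\begin{proposition}\label{prop:erase}
Under either marked move, the new configuration $\la$ has the law given by the corresponding move of Definition \ref{def:moves}, whatever the position of the marker.
\end{proposition}

\begin{proof}
For the Bernoulli move, apply Lemma \ref{lem:merge} with $s=t=0$ to $\la_N,w,\la_{N+1}$. For the geometric move, apply \eqref{p_convolution} to \eqref{marked_geometric}.
\end{proof}

\subsection{Splitting a column}

For $0\le j\le g$, let
\begin{equation}\label{phi_def}
\varphi_g(j)=\varphi^{r,s,t}_g(j):=\frac{(q;q)_g}{(q;q)_j(q;q)_{g-j}}\,
\frac{\prod_{i=0}^{j-1}(s-tq^i)\prod_{i=0}^{g-j-1}(r-sq^i)}{\prod_{i=0}^{g-1}(r-tq^i)},
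\end{equation}
and let $\varphi_g(j)=0$ for other $j$. These are the $q$-Hahn weights of \cite{Pov13}, and they sum to one over $j$. For $t=0$ we have $\varphi_g=\p_{g,s/r}$. For $r>s\ge t\ge0$ we define $\varphi_\infty$ as the limit $g\to\infty$.

Now take the rules of Lemma \ref{lem:merge} in the opposite order: $y$ follows $x$ by $[r,s]$, and $z$ follows $y$ by $[s,t]$. The next lemma says that if $y-z$ has the law $\varphi_{x-z}$, then $z$ follows $x$ by $[r,t]$, and after the move $y-z$ again has the conditional law $\varphi_{x-z}$.

\begin{lemma}\label{lem:split}
For $e,f'\in\{0,1\}$, $g\ge0$, and $k\in\Z$, we have the identity of rational functions
\begin{equation}\label{split}
\sum_{\substack{f\in\{0,1\}\\ j=k+f'-f}}\varphi_g(j)\,\LL_{r,s}(f\md e,g-j)\,\LL_{s,t}(f'\md f,j)
=\LL_{r,t}(f'\md e,g)\,\varphi_{g+e-f'}(k).
\end{equation}
For $r>s\ge t\ge0$ it also holds with $g=\infty$.
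\end{lemma}

\begin{proof}
Both sides vanish unless $0\le k\le g+e-f'$. Put $i=g-k$ and $C_g=(1-q^{g+1})/(r-tq^g)$. From \eqref{phi_def},
\begin{align}
(1-q^{k+1})(r-sq^{i-1})\,\varphi_g(k+1)&=(1-q^{i})(s-tq^k)\,\varphi_g(k),\label{R1}\\
(1-q^{i+1})\,\varphi_{g+1}(k)&=C_g\,(r-sq^{i})\,\varphi_g(k),\label{R2}\\
(1-q^{k+1})\,\varphi_{g+1}(k+1)&=C_g\,(s-tq^k)\,\varphi_g(k).\label{R3}
\end{align}
Multiply the left-hand side of \eqref{split} by $(r+\be)(s+\be)$. Use \eqref{R1} when $e=f'$, and \eqref{R2}, \eqref{R3} when $e\ne f'$, with shifted indices where needed. Depending on $(e,f')$, the result is
\begin{align*}
(0,0):&\quad\varphi_g(k)\bigl[(r+\be q^i)(s+\be q^k)+\be(1-q^k)(r-sq^i)\bigr],\\
(1,1):&\quad\varphi_g(k)\bigl[\be(1-q^i)(s-tq^k)+(\be+sq^i)(\be+tq^k)\bigr],\\
(1,0):&\quad C_g^{-1}\varphi_{g+1}(k)\bigl[(1-q^{i+1})(s+\be q^k)+(1-q^k)(\be+sq^{i+1})\bigr],\\
(0,1):&\quad\be\,C_{g-1}\varphi_{g-1}(k)\bigl[(r+\be q^{i-1})(s-tq^k)+(r-sq^{i-1})(\be+tq^k)\bigr].
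\end{align*}
In each line the first product comes from $f=0$ and the second from $f=1$. The four brackets equal $s+\be$ times
\[
r+\be q^g,\qquad\be+tq^g,\qquad1-q^{g+1},\qquad r-tq^{g-1},
\]
respectively. This gives \eqref{split}. The case $g=\infty$ follows by taking the limit with $k$ fixed.
\end{proof}

\subsection{Exchanging a column with the marker}

Let $r>s\ge0$. For $x\ge w\ge v$, where $x=+\infty$ is allowed, put
\[
R(y\md x,w,v):=\p_{x-w,\,(s/r)q^{w-v}}(y-v).
\]
This is the second kernel in \eqref{marked_geometric}. Fix the increment $e$ of $x$, and compare two procedures.
\begin{itemize}
\item Sample $y$ from $R$, let $y$ follow $x$ by $[r,s]$, and let $v$ follow $y$ by $[0,0]$.
\item Let $w$ follow $x$ by $[0,0]$, let $v$ follow $w$ by $[r,s]$, and then sample $y$ from $R$.
\end{itemize}
The next lemma says that they give the same law of the final pair $(y,v)$. In it, $f'$ is the increment of $v$, and $k$ is the final value of $y-v$.

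\begin{lemma}\label{lem:exchange}
Let $d=x-w$, $g=w-v$, and $\mu=(s/r)q^g$. For $e,f'\in\{0,1\}$ and $k\in\Z$,
\begin{multline}\label{exchange}
\sum_{\substack{f\in\{0,1\}\\ j=k+f'-f}}\p_{d,\mu}(j)\,\LL_{r,s}(f\md e,d+g-j)\,\LL_{0,0}(f'\md f,j)\\
=\sum_{f\in\{0,1\}}\LL_{0,0}(f\md e,d)\,\LL_{r,s}(f'\md f,g)\,\p_{d+e-f,\,\mu q^{f-f'}}(k).
\end{multline}
\end{lemma}

\begin{proof}
It suffices to treat finite $d$ and then let $d\to\infty$. Both sides vanish unless $0\le k\le d$. Put
\[
n=d-k,\qquad\gamma=q^g,\qquad P=\p_{d,\mu}(k),\qquad P'=(1-q^d)\,\p_{d-1,\mu}(k),
\]
with $P'=0$ if $k=d$. Note that $s\gamma=r\mu$. Definition \eqref{p_def} gives
\begin{equation}\label{key_P}
(1-q^n)P=(1-\mu q^{n-1})P',
\end{equation}
and also
\begin{gather*}
(1-q^{k+1})\,\p_{d,\mu}(k+1)=\mu P',\qquad q^d\,\p_{d,\mu/q}(k)=P-P',\\
(1-\mu)\,\p_{d,q\mu}(k)=q^k(1-\mu q^n)P,\qquad
(1-\mu)(1-q^d)\,\p_{d-1,q\mu}(k)=q^k(1-q^n)P.
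\end{gather*}
With the last four relations, the two sides of \eqref{exchange}, multiplied by $r+\be$, become
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
(e,f')&\text{left-hand side}&\text{right-hand side}\\\hline
(1,0)&r(1-\mu q^n)q^kP&rq^k(1-\mu q^n)P\\
(0,0)&(r+\be\gamma q^n)q^kP&q^d(r+\be\gamma)P+rq^k(1-q^n)P\\
(1,1)&r\mu(1-\mu q^{n-1})P'+(\be+r\mu q^n)P&(\be+r\mu)P\\
(0,1)&\mu(r+\be\gamma q^{n-1})P'+\be(1-\gamma q^n)P&\be(1-\gamma)(P-P')+(\be+r\mu)P'
\end{array}
\]
The entries agree in the first two lines because $n+k=d$, and in the last two lines by \eqref{key_P}.
\end{proof}

We now couple the two procedures, using the construction of \cite{DF90}.

\begin{definition}\label{def:square}
Let $R(y\md x,w,v)>0$, and let $x$ move by $e$. The \emph{joint update} of $(w,y,v)$ is as follows. First, $y$ follows $x$ by $[r,s]$, and $v$ follows $y$ by $[0,0]$. Call the new positions $y^+$ and $v^+=v+f'$. Then $w$ moves by $f\in\{0,1\}$, chosen with probability proportional to
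\begin{equation}\label{square_weight}
\LL_{0,0}(f\md e,x-w)\,\LL_{r,s}(f'\md f,w-v)\,R(y^+\md x+e,w+f,v^+).
\end{equation}
\end{definition}

By Lemma \ref{lem:exchange}, the sum of \eqref{square_weight} over $f$ is the probability of $(y^+,v^+)$ when $y$ is sampled from $R$. So this sum is positive for every outcome that can occur, and $R$ is positive at the new state. Moreover, \emph{if $y$ is sampled from $R$, then the joint law of $(f,f',y^+)$ is exactly \eqref{square_weight}.}

\section{$q$-TASEP~/~vertex model coupling in the quadrant}\label{sec:coupling}

In this section we prove the following general form of our results.

\begin{theorem}\label{thm:main}
Assume \eqref{parameters}, and fix any marked configuration $\xi(0,0)$ of level $0$. There is a random field $\xi(N,T)=(\la(N,T);w(N,T))$, $N,T\ge0$, in which $\xi(N,T)$ is a marked configuration of level $N$, with the following properties.

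\smallskip\noindent{\bf1.} Let $\mathcal F_{N,T}$ be generated by all $\xi(n,\tau)$ with $n\le N$ and $\tau\le T$. Given $\mathcal F_{N,T}$, the law of $\xi(N+1,T)$ is that of a marked geometric move from $\xi(N,T)$. Given $\mathcal F_{N,T}$, the law of $\xi(N,T+1)$ is that of a marked Bernoulli move from $\xi(N,T)$ with parameter $\be_{T+1}$. In particular, along every up-right path $\la(N,T)$ is the usual mixed $q$-TASEP.

\smallskip\noindent{\bf2.} The array $w(N,T)$ is a vertex model with columns $[r_N,c_N]$ and left boundary $w(0,T)=w(0,0)+T$. For every $k\ge1$, the array $\la_{N+k}(N,T)$ is a vertex model with columns $[r_{N+k},c_N]$.

\smallskip\noindent{\bf3.} For $N\ge1$, given $w(\cdot,T)$, the difference $D(N,T):=\la_N(N,T)-w(N,T)$ has the law $\p_{\infty,\theta}$ with
\[
\theta=\nu_1\cdots\nu_N\,q^{w(0,T)-w(N,T)}.
\]
\end{theorem}

\subsection{Two interlacing rows}\label{sub:two_rows}

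Fix $N\ge1$ and write $c=c_N$. We define a Markov chain in the time $T$ on pairs consisting of an \emph{old row} $(\la;w)$ of level $N-1$ and a \emph{new row} $(\la';w')$ of level $N$.

\begin{definition}\label{def:two_rows}
At time $0$, the new row is obtained from the old row by the marked geometric move. At each time step, every particle in the following list follows its predecessor by the indicated rule:
\begin{multline}\label{zigzag}
\la_0\xrightarrow{[r_1,c]}\la_1'\xrightarrow{[c,0]}\la_1\xrightarrow{[r_2,c]}\la_2'\xrightarrow{[c,0]}\la_2\longrightarrow\cdots\\
\cdots\longrightarrow\la_{N-1}\xrightarrow{[r_N,c]}\la_N'\xrightarrow{[0,0]}w'\xrightarrow{[c,0]}\la_N\xrightarrow{[r_{N+1},c]}\la_{N+1}'\xrightarrow{[c,0]}\la_{N+1}\longrightarrow\cdots.
\end{multline}
The old marker $w$ then moves as in Definition \ref{def:square}, with $(x,y,v)=(\la_{N-1},\la_N',w')$ and $[r,s]=[r_N,c]$. We call this process the \emph{two-row chain}.
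\end{definition}

Fix a horizon $\M$. For trajectories $X,Y,Z$, put
\[
J_m(X;Y,Z):=\p_{X(0)-Z(0),\,a_mc}\bigl(Y(0)-Z(0)\bigr)\,\FF_{r_m,c}(X;Y)\,\FF_{c,0}(Y;Z).
\]
Induction on $\M$ with Lemma \ref{lem:split} gives
\begin{equation}\label{traj_split}
\sum_{Y\colon Y(\M)=y}J_m(X;Y,Z)=\FF_{r_m,0}(X;Z)\;\p_{X(\M)-Z(\M),\,a_mc}\bigl(y-Z(\M)\bigr).
\end{equation}
Hence, whenever the denominator is positive,
\begin{equation}\label{K_def}
K_m(X,Z;Y):=\frac{J_m(X;Y,Z)}{\FF_{r_m,0}(X;Z)}
\end{equation}
is a probability distribution in $Y$. It is the analogue for trajectories of the geometric jump of a particle $Z$ toward its leader $X$.

Lemma \ref{lem:merge} holds for every position of the middle particle. So it implies that, for any $X(0)\ge y\ge Z(0)$,
\begin{equation}\label{traj_merge}
\sum_{Y\colon Y(0)=y}\FF_{c,0}(X;Y)\,\FF_{r_m,c}(Y;Z)=\FF_{r_m,0}(X;Z).
\end{equation}

Below, $\Lambda_m,W,\Lambda_m',W'$ denote the trajectories of $\la_m,w,\la_m',w'$.

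\begin{proposition}\label{prop:two_rows}
The two-row chain has the following properties.
\begin{enumerate}
\item[(a)] The old row evolves by marked Bernoulli moves. Given the old row on $[0,T]$, the new row at time $T$ is distributed as a marked geometric move from the old row at time $T$.
\item[(b)] Given both rows on $[0,T]$, the next step of the new row is a marked Bernoulli move.
\item[(c)] Given the old row on $[0,\M]$, the trajectories $W'$ and $\Lambda_m'$, $m>N$, are independent, with laws $K_N(W,\Lambda_N;\cdot)$ and $K_m(\Lambda_{m-1},\Lambda_m;\cdot)$, respectively.
\end{enumerate}
\end{proposition}

\begin{proof}
We start with (b). Given the current state, the increments along the list \eqref{zigzag} form a Markov chain. Delete the old particles $\la_m$, $m\ge1$, from this list. Each of them has the incoming rule $[c,0]$ and the outgoing rule $[r_{m+1},c]$, and Lemma \ref{lem:merge} replaces this pair by $[r_{m+1},0]$. The rule for $\la_1'$ does not depend on $c$, since its leader is at infinity. What remains is the marked Bernoulli move at level $N$.

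For (a) and (c), fix the initial old row, and divide the particles into blocks. Block $m\ne N$ is $(\la_m',\la_m)$, and block $N$ is $(w,\la_N',w',\la_N)$. The evolution of block $m$ depends on the preceding blocks only through the old trajectory $\Lambda_{m-1}$. So the joint law of the trajectories in the first $n$ blocks is a product of $n$ block weights. For $m\ne N$ the block weight is $J_m(\Lambda_{m-1};\Lambda_m',\Lambda_m)$. For $m=N$ it is
\begin{equation}\label{marked_block}
\p_{W(0)-\Lambda_N(0),\,\nu_N}\bigl(W'(0)-\Lambda_N(0)\bigr)\;Q(\Lambda_{N-1};W,\Lambda_N',W')\;\FF_{c,0}(W';\Lambda_N).
\end{equation}
Here $Q(X;W,Y,V)$ is $R(Y(0)\md X(0),W(0),V(0))$ times the product over time of the transition probabilities of Definition \ref{def:square}. The statement following that definition gives, by induction on $\M$,
\[
\sum_{Y\colon Y(\M)=y}Q(X;W,Y,V)=\FF_{0,0}(X;W)\,\FF_{r_N,c}(W;V)\,R\bigl(y\md X(\M),W(\M),V(\M)\bigr).
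\]
Therefore the sum of \eqref{marked_block} over $\Lambda_N'$ with $\Lambda_N'(\M)=y$ equals
\begin{equation}\label{marked_block_sum}
\FF_{0,0}(\Lambda_{N-1};W)\;J_N(W;W',\Lambda_N)\;R\bigl(y\md\Lambda_{N-1}(\M),W(\M),W'(\M)\bigr).
\end{equation}

Now sum all the block weights over the new trajectories, keeping their values at time $\M$ fixed. By \eqref{traj_split} and \eqref{marked_block_sum}, the result is the law of the marked Bernoulli $q$-TASEP for the old row, times the kernel of the marked geometric move at time $\M$. Since $\M$ is arbitrary, this proves (a).

The product form also shows that, given the old row, the new trajectories in different blocks are independent. Normalizing the block weights, and summing \eqref{marked_block_sum} over $y$, we obtain (c).
\end{proof}

\subsection{Construction of the field}\label{sub:construction}

Keep the horizon $\M$ fixed, and write $\xi_N=(\xi(N,T))_{0\le T\le\M}$. Let $\xi_0$ be the marked Bernoulli $q$-TASEP of level $0$ started from $\xi(0,0)$. Given $\xi_0,\ldots,\xi_{N-1}$, sample $\xi_N$ from the conditional law of the new row of the two-row chain, given that the old row is $\xi_{N-1}$. This law is the product of the normalized block weights above.

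By induction on $N$, the pair $(\xi_{N-1},\xi_N)$ is a two-row chain with a random initial old row. Indeed, if $\xi_{N-1}$ evolves by marked Bernoulli moves, then this follows from Proposition \ref{prop:two_rows}(a), and then $\xi_N$ evolves by marked Bernoulli moves by (b).

\begin{proof}[Proof of part 1 of Theorem \ref{thm:main}]
We prove by induction on $N$ that, for all $T<\M$, the step $\xi(N,T)\to\xi(N,T+1)$ is a marked Bernoulli move given $\mathcal F_{N,T}$. For $N=0$ this is the definition.

Assume the claim for $N-1$, and fix $T\le\M$. Let $\mathcal G$ be generated by $\xi(N-1,\tau)$, $\tau\le T$. By the induction hypothesis at times $T,T+1,\ldots,\M-1$, the whole trajectory $\xi_{N-1}$ has the same conditional law given $\mathcal F_{N-1,T}$ as given $\mathcal G$. The trajectory $\xi_N$ is sampled from $\xi_{N-1}$ alone. Hence
\begin{equation}\label{same_law}
\mathrm{Law}(\xi_{N-1},\xi_N\md\mathcal F_{N-1,T})=\mathrm{Law}(\xi_{N-1},\xi_N\md\mathcal G).
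\end{equation}
So Proposition \ref{prop:two_rows}(a),(b) remain true under additional conditioning on $\mathcal F_{N-1,T}$. Statement (b) is then the claim for $N$. Statement (a) says that, given $\mathcal F_{N-1,T}$, the step $\xi(N-1,T)\to\xi(N,T)$ is a marked geometric move.

It remains to remove the horizon. The two-row chain restricted to $[0,T]$ is the two-row chain with horizon $T$. So \eqref{same_law} shows that, given $\mathcal F_{N-1,T}$, the restriction of $\xi_N$ to $[0,T]$ has the law prescribed by the construction with horizon $T$. The fields with different horizons are thus consistent, and Kolmogorov's theorem gives a field in the whole quadrant.

The past of an up-right path at the point $(N,T)$ is $\mathcal F_{N,T}$-measurable. So $\xi$ is a Markov chain along every such path, and Proposition \ref{prop:erase} gives the assertion about $\la$.
\end{proof}

\subsection{Diagonals of the field}\label{sub:diagonals}

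\begin{proof}[Proof of part 2 of Theorem \ref{thm:main}]
We work with a finite horizon. Fix $k\ge0$. Let $U_N:=w(N,\cdot)$ if $k=0$, and $U_N:=\la_{N+k}(N,\cdot)$ if $k\ge1$. In both cases the particles behind $U_N$ at level $N$ have trajectories
\[
Z_i^N:=\la_{N+k+i}(N,\cdot),\qquad i\ge1.
\]
Let $S_N:=(U_N(0),Z_1^N(0),Z_2^N(0),\ldots)$, and let $\mathcal H_N$ be generated by $U_0,\ldots,U_N$ and $S_0,\ldots,S_N$.

We claim that, given $\mathcal H_N$, the trajectories $Z_1^N,Z_2^N,\ldots$ form a Bernoulli $q$-TASEP led by $U_N$. That is, each $Z_i^N$ follows its predecessor by the rule $[r_{N+k+i},0]$. For $N=0$ this holds by construction.

Assume the claim for $N-1$, and condition on $\mathcal H_{N-1}$. Abbreviate
\[
X_0=U_{N-1},\quad X_i=Z_i^{N-1},\quad Y_1=U_N,\quad Y_{i+1}=Z_i^N,\quad m_i=N+k+i-1,\quad c=c_N.
\]
By Proposition \ref{prop:two_rows}(c), given all previous levels, the $Y_i$ are independent with laws $K_{m_i}(X_{i-1},X_i;\cdot)$. By the induction hypothesis, the law of $X_1,\ldots,X_n$ is $\prod_{i=1}^n\FF_{r_{m_i},0}(X_{i-1};X_i)$. This cancels the denominators in \eqref{K_def}. So the joint law of $X_1,\ldots,X_n,Y_1,\ldots,Y_n$ is
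\[
\prod_{i=1}^n\pi_i(Y_i(0))\,\FF_{r_{m_i},c}(X_{i-1};Y_i)\,\FF_{c,0}(Y_i;X_i),
\]
where $\pi_i(y):=\p_{X_{i-1}(0)-X_i(0),\,a_{m_i}c}(y-X_i(0))$ depends only on $S_{N-1}$.

Sum over $X_1,\ldots,X_n$, whose initial values are fixed by the conditioning. The sum over $X_n$ gives $1$, and the other sums are evaluated by \eqref{traj_merge}. Thus the law of $Y_1,\ldots,Y_n$ given $\mathcal H_{N-1}$ is
\begin{equation}\label{diagonal_step}
\prod_{i=1}^n\pi_i(Y_i(0))\;\cdot\;\FF_{r_{N+k},c_N}(U_{N-1};U_N)\;\cdot\;\prod_{i=2}^n\FF_{r_{m_i},0}(Y_{i-1};Y_i).
\end{equation}
The last factor proves the claim for $N$.

The first two factors in \eqref{diagonal_step} show that the law of $S_N$ given $\mathcal H_{N-1}$ depends only on $S_{N-1}$, and that the law of $U_N$ given $\mathcal H_{N-1}$ and $S_N$ is $\FF_{r_{N+k},c_N}(U_{N-1};\cdot)$. Multiply these conditional laws over $N$. We find that, given $U_0$ and all the $S_N$, the trajectories $U_1,\ldots,U_n$ have the law
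\[
\prod_{N=1}^n\FF_{r_{N+k},c_N}(U_{N-1};U_N).
\]
This depends on the $S_N$ only through the values $U_N(0)$, so Definition \ref{def:vertex} is satisfied. Finally, $w(0,T)=w(0,0)+T$ because the marker of level $0$ always jumps.
\end{proof}

\subsection{Distance from the marker to the diagonal}

\begin{proof}[Proof of part 3 of Theorem \ref{thm:main}]
Fix $T$. By part 1, $\xi(N,T)$ evolves in $N$ by marked geometric moves. Under these moves, the marker and the particles behind it form a Markov chain on their own, since $w'$ and $\la'_m$, $m>N$, are sampled using only $w$ and $\la_m$, $m\ge N$.

Condition on the whole evolution of this smaller chain. By \eqref{marked_geometric}, the sequence $D(N,T)$, $N\ge0$, is then a Markov chain started from $D(0,T)=\infty$. Its $N$th transition from a state $d$ has the law $\p_{d,\mu_N}$, where
\[
\mu_N=\nu_Nq^{w(N-1,T)-w(N,T)}.
\]
Summing \eqref{p_thinning} over $n$ shows that such a transition takes $\p_{\infty,\theta}$ to $\p_{\infty,\theta\mu_N}$. So $D(N,T)$ has the conditional law $\p_{\infty,\mu_1\cdots\mu_N}$, and the product telescopes to the stated value.
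\end{proof}

\begin{corollary}\label{cor:step}
Start from the step configuration $\la_m(0,0)=0$, with $w(0,0)=0$. Then $\h(N+1,T):=w(N,T)$ is the height function of the vertex model with the step boundary condition. For $N\ge1$ we have $\la_N(N,T)\ge\h(N+1,T)$ and
\begin{equation}\label{bound}
\prob\bigl(\la_N(N,T)\ne\h(N+1,T)\bigr)\le\frac{\nu_1\cdots\nu_N}{1-q}\prod_{\tau=1}^T\Bigl(1-\frac{(1-q)(1-\nu_1)}{1+a_1\be_\tau}\Bigr).
\end{equation}
If $\nu_1=0$, then almost surely the two arrays coincide everywhere. If $\sup_N\nu_N<1$ and $\sup_T\be_T<\infty$, then almost surely they differ at only finitely many points, and the probability that they differ somewhere in $\{N+T\ge n\}$ is exponentially small in $n$.
\end{corollary}

\begin{proof}
A particle with a zero gap does not jump in a geometric move. By induction on $N$, we get $w(N,0)=0$ and $\la_m(N,0)=0$ for $m>N$. So part 2 of Theorem \ref{thm:main} gives the first statement.

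We have $1-\p_{\infty,\theta}(0)=1-(\theta;q)_\infty\le\theta/(1-q)$. Also $w(N,T)\le w(1,T)$. So by part 3 the left-hand side of \eqref{bound} is at most
\[
\frac{\nu_1\cdots\nu_N}{1-q}\,\EE\,q^{T-w(1,T)}.
\]
The process $T-w(1,T)$ is nondecreasing. At time $\tau$ it increases by one with conditional probability $\LL_{r_1,c_1}(0\md1,g)\ge(1-\nu_1)/(1+a_1\be_\tau)$, where $g$ is its current value. This gives \eqref{bound}. The remaining statements follow by summing \eqref{bound} over $(N,T)$ and applying the Borel--Cantelli lemma.
\end{proof}

Theorem \ref{thm:intro} follows from Theorem \ref{thm:main} and Corollary \ref{cor:step} by taking $a_m\equiv1$, $\be_T\equiv\be$, $c_1=\nu$, and $c_N=\al$ for $N\ge2$.

\begin{remark}\label{rmk:moments}
If $D$ has the law $\p_{\infty,\theta}$, then $\EE q^{\ell D}=(\theta;q)_\ell$. So in the setting of Corollary \ref{cor:step},
\[
\EE\,q^{\ell\la_N(N,T)}=\EE\prod_{j=0}^{\ell-1}\bigl(q^{\h(N+1,T)}-q^{T+j}\nu_1\cdots\nu_N\bigr).
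\]
The variable $\la_N(N,T)$ is distributed as the last part of a $q$-Whittaker random partition (see \cite[Proposition 5.5]{OP17}). With this identification, the formula is \cite[Theorem 4.11]{OP17}, which was proved there by difference operators.
\end{remark}

\begin{remark}
Remark 5.12 of \cite{OP17} asks for a coupling on one elementary square of the quadrant. To get it, run one step of the two-row chain with no marker, that is, with all blocks of the form $(\la_m',\la_m)$. Call the old and new rows $\mathsf x,\mathsf x'$ before the step, and $\mathsf y,\mathsf y'$ after it.

The proof of Proposition \ref{prop:two_rows} shows that $\mathsf x\to\mathsf y\to\mathsf y'$ is a Bernoulli move followed by a geometric one, and that $\mathsf x\to\mathsf x'\to\mathsf y'$ consists of the same moves in the opposite order. Given $\mathsf x$, the variables $\mathsf y_{m-1}$ and $\mathsf x_m'$ are independent, because the first is determined by the blocks preceding block $m$. By \eqref{zigzag}, $\mathsf y_m'$ is then sampled from $\mathsf x_{m-1},\mathsf y_{m-1},\mathsf x_m'$ using the vertex weights. Thus the local rule of \cite[Definition 5.8]{OP17} holds for all $m$ at once. This does not require the whole configurations $\mathsf y$ and $\mathsf x'$ to be independent.
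\end{remark}

\section{Extensions and remarks}\label{sec:extensions}

\subsection{Generalized step Bernoulli boundary conditions}

In the setting of Corollary \ref{cor:step}, fix $k\ge1$. The diagonal $\la_{N+k}(N,T)$ has zero bottom boundary. Its left boundary $\la_k(0,\cdot)$ is the output of the columns $[r_1,0],\ldots,[r_k,0]$ under the step boundary condition. So this diagonal is the entire height function with the generalized step Bernoulli boundary condition of order $k$ of \cite{AB19}. This extends \cite[Proposition 5.16]{OP17} from one path to the quadrant, with all orders $k$ realized in the same field.

\subsection{Random boundary conditions on both axes}

Let $0\le v<\inf_{m\ge2}a_m$. Start from $w=\la_1=0$ and independent gaps $\la_{m-1}-\la_m$ with laws $\p_{\infty,v/a_m}$, $m\ge2$. Apply Theorem \ref{thm:main} conditionally on this configuration.

By \eqref{p_thinning}, a geometric move with parameter $c$ splits the $m$th gap into two independent parts: a jump with the law $\p_{\infty,vc}$, and a $q$-negative binomial remainder. The new $m$th gap is this remainder plus the jump of the preceding particle. If that jump has the law $\p_{\infty,vc}$ too, then the new gap again has the law $\p_{\infty,v/a_m}$.

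The difference $\la_N(N-1,0)-\la_{N+1}(N,0)$ is the remainder of gap $N+1$ in the $N$th move. It is independent of the new gaps with indices $m\ge N+2$. By induction on $N$, these differences are independent, and their laws are the $q$-negative binomial laws in \eqref{p_thinning} with $\theta=v/a_{N+1}$ and $\mu=a_{N+1}c_N$.

Hence the diagonal $\la_{N+1}(N,T)$ is the vertex model with independent Bernoulli arrows on the left boundary and independent $q$-negative binomial arrows on the bottom boundary. These are the double sided boundary conditions of \cite{IMS20} (with $J=1$ in their notation), and the case $v=a_1$ is stationary. So the full coupling holds for these models as well.

\subsection{$q$-Hahn TASEP and the stochastic six vertex model}\label{sub:hahn}

Section 5.4.3 of \cite{OP17} asks whether a coupling with a system of $q$-TASEP type exists for the stochastic six vertex model \cite{GS92}, \cite{BCG16}. We give a partial answer by keeping the parameter $t$ of Section \ref{sec:local}.

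Replace the moves of Definition \ref{def:moves} by the following ones. In a move in the $T$ direction, $\la_m$ follows $\la_{m-1}$ by the rule $[r_m,t]$. In the $N$th move in the other direction, the particles jump independently with the laws $\varphi^{r_m,c_N,t}_{\la_{m-1}-\la_m}$, which is a $q$-Hahn TASEP move \cite{Pov13}.

\begin{theorem}\label{thm:hahn}
In each of the two cases below, there is a field $\la(N,T)$ with $\la_m(0,0)=0$, $m\ge1$, which has the Markov property in part 1 of Theorem \ref{thm:main} for these moves, together with the stated property.
\begin{enumerate}
\item[(a)] Let $0\le t\le c_N<r_m$ for all $m,N$, let $\be_T>0$, and let $\la_0=+\infty$. Then $\la_{N+1}(N,T)$ is the vertex model with columns $[r_{N+1},c_N]$ and the step Bernoulli boundary condition.
\item[(b)] Let $I\ge2$ be an integer, $r_m\equiv1$, $c_N\equiv q^{-1}$, $t=q^{-I}$, and $\be_T=-u_T$ with $u_T\ge q^{-I}$. Let the leading particle be deterministic, $\la_0(N,T)=T+(I-1)N$. Then $\la_N(N,T)$ is the height function of the stochastic six vertex model with the step boundary condition.
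\end{enumerate}
\end{theorem}

\begin{proof}
Use the two-row chain with no marker, replacing the rules $[c,0]$ by $[c,t]$ and the jump laws $\p$ by $\varphi$. For such blocks, the arguments of Sections \ref{sub:two_rows}--\ref{sub:diagonals} use only three things: Lemmas \ref{lem:merge} and \ref{lem:split}, nonnegativity of the weights, and the fact that the first new particle has the correct rule. In case (a) all of these hold as before, and the argument of Section \ref{sub:diagonals} with $k=1$ gives the result.

Consider case (b). The rules involved are $[1,q^{-1}]$, $[q^{-1},q^{-I}]$, and $[1,q^{-I}]$. We use them on gaps at most $1$, $I-1$, and $I$, respectively. For each of these rules $[r,s]$ and each allowed gap, all numerators in \eqref{L_def} are nonpositive because $u_T\ge s$, and the denominator is negative. The weight $\LL_{r,s}(0\md1,g)$ vanishes at the maximal gap, so the bounds on the gaps are preserved.

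For $0\le g\le I$, formula \eqref{phi_def} gives
\[
\varphi_g(g)=\frac{1-q^{I-g}}{1-q^I},\qquad\varphi_g(g-1)=1-\varphi_g(g),
\]
and all other values vanish. So a jump is at most $I-1$, and it leaves a remainder of at most $1$, as required. Identity \eqref{split} applies for $g\le I$. In the one singular case $g=I$, $(e,f')=(1,0)$, its left-hand side vanishes, in agreement with $\LL_{1,t}(0\md1,I)=0$.

The old and new leading particles both jump at every time step, and they are at distance $I-1$. The first new particle follows the old leader by $[1,q^{-1}]$. This is the same as following the new leader by $[1,q^{-I}]$, because $\LL_{1,q^{-1}}(\cdot\md1,g)=\LL_{1,q^{-I}}(\cdot\md1,g+I-1)$.

The argument of Section \ref{sub:diagonals} now applies to $U_N=\la_N(N,\cdot)$. We have $U_0(T)=T$, and $U_N(0)=0$ because particles with zero gaps do not jump. The columns $[1,q^{-1}]$ are those of the stochastic six vertex model.
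\end{proof}

In case (b), a single path continues straight up with probability $b_1=(qu-1)/(u-1)$, and straight to the right with probability $b_2=b_1/q$. The condition $u\ge q^{-2}$ is equivalent to $b_1+b_2\ge1$. So the choice $I=2$ covers all homogeneous stochastic six vertex models with $0<b_1<b_2<1$ and $b_1+b_2\ge1$. For $b_1+b_2<1$, which includes the regime leading to the ASEP, the rule $[1,q^{-I}]$ has a negative weight for every $I\ge2$. Our construction does not apply there, and we leave this range open.

\end{document}
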